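\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dif}{\,\mathrm{d}}

\begin{document}
\title{An Elementary Approach to Nonlinear Gaussian Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sums of $N$ Gaussians with free centers and tension parameters approximate
functions of smoothness $s$ at the rate $N^{-s/d}$, just as sums of $N$
wavelets do. The known proofs rest either on the construction of new
unconditional bases, or on a lattice approximation scheme combined with a
vector-valued maximal inequality. We give a short, self-contained proof of
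the theorems of Hangelbroek and Ron, for all $s>0$, all dimensions and all
$1\le p\le\infty$. A wavelet is approximated by means of its Taylor
polynomial, and the errors are accumulated by summing a geometric series.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{$N$-term Approximation by Gaussians}
For real $t\ge0$, let $\G_t$ be the set of linear combinations of at most
$t$ Gaussians
\[
x\mapsto\exp\bigl(-|x-c|^2/\sigma^2\bigr),\qquad c\in\Rd,\ \sigma>0 .
\]
In particular, $\G_t=\{0\}$ when $t<1$. Hangelbroek and Ron
\cite[Theorem 9]{HR} proved that every $f$ in the Triebel--Lizorkin space
$F^s_{\tau,q}$, with $1/\tau=1/p+s/d$ and $1/q=1+s/d$, lies within
$CN^{-s/d}|f|_{F^s_{\tau,q}}$ of $\G_N$ in $L_p$, $1\le p<\infty$. They
also proved a companion result for $L_\infty$ and Besov spaces
\cite[Theorem 12]{HR}. The purpose of this article is to give both results
an elementary proof.

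Two routes to such estimates are known to us. The earlier one is due to
Kyriazis and Petrushev \cite{KP}. They construct unconditional bases of
Triebel--Lizorkin and Besov spaces in which each element is a combination of
a fixed number of Gaussians, and then approximate from these bases. For
$p<\infty$ this gives the rate $N^{-s/d}$ on the space $B^s_{\tau,\tau}$,
which contains $F^s_{\tau,q}$; see also the account in \cite{Ni}.

The second route, taken in \cite{HR} and modeled on DeVore and Ron
\cite{DR}, expands $f$ in band-limited wavelets and divides the $N$
Gaussians among them. Each wavelet is approximated by deconvolution, Poisson
summation and truncation of a lattice sum. The shares are defined through
partial maximal functions, and the total error is estimated with the
Fefferman--Stein inequality and a summation lemma from \cite{DR}. Hamm and
Ledford \cite{HL} extend this argument to other kernels. Erb, Hangelbroek
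and Ron \cite{EHR} divide a budget among curvelets to treat anisotropic
Gaussians in $L_2(\mathbb{R}^2)$.

\subsection{The Methodology}
We keep from \cite{DR,HR} the plan of dividing a budget among wavelets, and
we replace both of its main steps.

To approximate one wavelet, we multiply its Taylor polynomial by a cutoff
made of a fixed number of Gaussians. A polynomial is a limit of exponential
sums, and an exponential times a Gaussian is again a Gaussian. So the product
can be moved into $\G_t$ at an arbitrarily small price.

To approximate $f$, we give each term of its expansion a share proportional
to the $\tau$th power of its $L_p$ size. We then show that the $p$th power
of the error is bounded \emph{pointwise} by a constant times $N^{-p/\tau}U$,
where $U$ is a smoothed density of the allotted Gaussians. Since $\int U=CN$,
one integration ends the proof. No maximal inequality, Poisson summation,
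moment condition, basis construction or theorem on $N$-term wavelet
approximation is needed.

Several of the devices have a history. Recovering polynomials from
coalescing kernels is classical; see \cite{Mh} for neural networks and
\cite{CB,Ni} for Gaussians. The expression $1-(1-z)^k$ in our cutoff is the
customary way to raise an order of approximation. Splitting a sum over scales
at a scale that depends on the point is familiar from Hedberg's inequality
\cite{He} and from $N$-term wavelet approximation \cite{DJP,Te}. The cost
distribution for $L_\infty$ is that of \cite{HR}. What we contribute is the
short proof that results from the construction in Proposition~\ref{P:one} and
the pointwise bound \eqref{E:pointwise}. Our centers cluster and our
coefficients may be large. The theorems place no restriction on either, but
we do not propose the scheme as a numerical method.

\subsection{Organization}
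Section 2 treats a single band-limited function, and then derives one error
bound that is valid for every division of the budget. Section 3 applies it in
$L_p$; the main result is Theorem~\ref{T:p}. Section 4 applies it in
$L_\infty$.

\subsection{Notation and Background}
For a cube $I=c(I)+[0,\ell(I)]^d$ we write $|I|$ for its volume, $\chi_I$ for
its indicator function, and $g_I(x):=g\bigl((x-c(I))/\ell(I)\bigr)$. If
$g\in\G_t$, then $g_I\in\G_t$.

As in \cite{HR}, we fix a wavelet system whose finitely many mother wavelets
$\psi$ are band-limited Schwartz functions. We write $\D$ for the dyadic
cubes and $\D_j$ for those of sidelength $2^j$, each cube being listed once
for each mother wavelet. Smoothness is measured by the coefficients in
\begin{equation}\label{E:exp}
f=\sum_{I\in\D}f_I\psi_I ,
\end{equation}
and, again as in \cite{HR}, $f$ is understood to be the sum of this series.
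Its convergence will come out of our estimates.

All decay is measured with the weight $w(x):=(1+|x|)^{-d-1}$. It is
integrable, and its integer translates have a bounded sum, so
\begin{equation}\label{E:w}
0<w_I\le1,\qquad \int_{\Rd}w_I=C|I|,\qquad \sum_{I\in\D_j}w_I\le C .
\end{equation}
Constants $C$ may depend on $d$, $s$, $p$ and the wavelet system, but never
on $f$, $N$, $I$, $j$ or $x$.

\section{Gaussian approximation of band-limited functions}

\subsection{Approximation of a single function}

\begin{proposition}\label{P:one}
Let $\psi$ be a band-limited Schwartz function and $k$ a positive integer.
There is a constant $C=C(\psi,k)$ such that, for each integer $m\ge1$, some
$g\in\G_{km^d}$ satisfies
\[
|\psi(x)-g(x)|\le C\,m^{-k}(1+|x|)^{-k},\qquad x\in\Rd .
\]
\end{proposition}

\begin{proof}
Let $\widehat\psi$ be supported in $\{|\xi|\le R\}$, and put $a:=eR+1$.
Define the cutoff
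\[
\omega(x):=1-(1-e^{-u})^k,\qquad u:=a^2|x|^2/m .
\]
It satisfies $0\le1-\omega\le u^k$ and $0\le\omega\le ke^{-u}$. Let $P$ be
the Taylor polynomial of $\psi$ at the origin of order $m-1$. For
$0<\delta\le1$, set
\[
Q(x):=P\Bigl(\frac{e^{\delta x_1}-1}{\delta},\dots,
\frac{e^{\delta x_d}-1}{\delta}\Bigr),\qquad g:=\omega Q .
\]
Here $\omega$ is a combination of $e^{-u},\dots,e^{-ku}$, and $Q$ is a
combination of the exponentials $e^{\delta\langle\alpha,x\rangle}$ with
$\alpha\in\{0,\dots,m-1\}^d$. Completing the square in each product shows
that $g\in\G_{km^d}$. We bound the three terms of
\[
\psi-g=(1-\omega)\psi+\omega(\psi-P)+\omega(P-Q).
\]

The first is at most $a^{2k}m^{-k}|x|^{2k}|\psi(x)|$, which has the required
size because $\psi$ decays rapidly.

For the second, Fourier inversion shows that the directional derivatives of
$\psi$ of order $m$ are bounded by $\|\widehat\psi\|_1R^m$. Taylor's theorem
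and the inequality $y^m/m!\le e^y$, $y\ge0$, give
\[
|\psi(x)-P(x)|\le C\,\frac{(R|x|)^m}{m!}\le C\,e^{-m}e^{eR|x|}
=C\,e^{-m}e^{a|x|}e^{-|x|}.
\]
Since $a|x|\le u+m/4$ and $\omega\le ke^{-u}$, we obtain
$\omega|\psi-P|\le Ce^{-3m/4}e^{-|x|}$. This is smaller than required.

For the third, keep $m$ fixed and let $\delta\to0$. Then $Q\to P$ uniformly
on compact sets. Also $|e^{\delta y}-1|/\delta\le e^{|y|}$ for real $y$, so
$|P-Q|$ is bounded by a multiple of $e^{m|x|}$ that does not depend on
$\delta$. As $\omega$ has Gaussian decay, $e^{|x|}\omega(P-Q)\to0$ uniformly
on $\Rd$. We may therefore choose $\delta$ so that
$\omega|P-Q|\le e^{-m}e^{-|x|}$.
\end{proof}

\subsection{Approximation of a wavelet expansion}
We restate the proposition in a form that allows any real budget, including
zero.

\begin{corollary}\label{C:wave}
Let $\tau>0$. There is a constant $C$, depending only on $\tau$ and the
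wavelet system, such that for all $I\in\D$ and $t\ge0$ some function
$T_t\psi_I\in\G_t$ satisfies
\[
|\psi_I-T_t\psi_I|\le C\Bigl(\frac{w_I}{1+t}\Bigr)^{1/\tau}w_I .
\]
\end{corollary}

\begin{proof}
By a change of variables, it suffices to treat a mother wavelet $\psi$. Fix
an integer $k\ge(d+1)(1+1/\tau)$, so that $(1+|x|)^{-k}\le w(x)^{1+1/\tau}$.
If $t<k$, take $T_t\psi:=0$. Otherwise apply Proposition~\ref{P:one} with the
largest $m$ for which $km^d\le t$. Then $1+t\le Cm^d$, whence
$m^{-k}\le m^{-d/\tau}\le C(1+t)^{-1/\tau}$.
\end{proof}

A \emph{cost distribution} is a family of real numbers $n_I\ge0$ with
$\sum_{I\in\D}n_I=N$. It determines the approximant
\[
S:=\sum_{I\in\D}f_I\,T_{n_I}\psi_I .
\]
Only the finitely many $I$ with $n_I\ge1$ contribute, and $S\in\G_N$.
Corollary~\ref{C:wave} and the last bound in \eqref{E:w} give, at every
point,
\begin{equation}\label{E:master}
|f-S|\le\sum_{I\in\D}|f_I|\,|\psi_I-T_{n_I}\psi_I|
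\le C\sum_{j\in\Z}\,\sup_{I\in\D_j}
\Bigl(\frac{|f_I|^\tau w_I}{1+n_I}\Bigr)^{1/\tau}.
\end{equation}
The middle sum differs from $\sum|f_I\psi_I|$ in finitely many terms. Thus,
once the right side is shown to lie in $L_p$, the series \eqref{E:exp}
converges absolutely almost everywhere, and dominatedly in $L_p$ (boundedly,
if $p=\infty$). It remains to choose the costs.

\section{Nonlinear Approximation in $L_p$, $1\le p<\infty$}

\subsection{The Cost Distribution}
Let $s>0$, $1/\tau=1/p+s/d$ and $1/q=1+s/d$.

\begin{definition}
The spaces $F^s_{\tau,q}$ and $B^s_{\tau,\tau}$ are defined by the finiteness
of
\[
|f|_{F^s_{\tau,q}}:=
\Bigl\|\Bigl(\sum_{I\in\D}|I|^{-sq/d}|f_I|^q\chi_I\Bigr)^{1/q}\Bigr\|_\tau,
\qquad
|f|_{B^s_{\tau,\tau}}:=
\Bigl(\sum_{I\in\D}|I|^{\tau/p}|f_I|^\tau\Bigr)^{1/\tau}.
\]
\end{definition}

Since $p\ge1$, we have $q\le\tau$, so the $\ell_\tau$ norm is at most the
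$\ell_q$ norm. With $\tau/p=1-s\tau/d$, this gives the standard embedding
\begin{equation}\label{E:embed}
|f|_{B^s_{\tau,\tau}}^\tau
=\int_{\Rd}\sum_{I\in\D}\bigl(|I|^{-s/d}|f_I|\chi_I\bigr)^\tau
\le|f|_{F^s_{\tau,q}}^\tau .
\end{equation}
For $f$ normalized by $|f|_{B^s_{\tau,\tau}}=1$, we define the costs and
their density by
\begin{equation}\label{E:cost}
n_I:=N\,|I|^{\tau/p}|f_I|^\tau,\qquad
U:=\sum_{I\in\D}\frac{n_I}{|I|}\,w_I .
\end{equation}
The costs add up to $N$. By \eqref{E:w}, $\int U=CN$ and $0<U<\infty$ almost
everywhere.

\subsection{The Error Estimate}

\begin{theorem}\label{T:p}
Let $s>0$, $1\le p<\infty$, $1/\tau=1/p+s/d$ and $1/q=1+s/d$. There is a
constant $C$ such that, for every $f\in F^s_{\tau,q}$ and every $N\ge1$, some
$S\in\G_N$ satisfies
\[
\|f-S\|_p\le C\,N^{-s/d}|f|_{B^s_{\tau,\tau}}
\le C\,N^{-s/d}|f|_{F^s_{\tau,q}} .
\]
The first inequality holds for every $f\in B^s_{\tau,\tau}$.
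\end{theorem}

\begin{proof}
The second inequality is \eqref{E:embed}. For the first, we may assume that
$|f|_{B^s_{\tau,\tau}}=1$ and use the costs \eqref{E:cost}. Fix a point at
which $0<U<\infty$, and put $v_j:=2^{jd}U$.

Let $I\in\D_j$. The quantity $n_Iw_I/(1+n_I)$ is at most $1$, and it is also
at most $n_Iw_I\le|I|U=v_j$. Since $|I|^{-1}=U/v_j$,
\[
\Bigl(\frac{|f_I|^\tau w_I}{1+n_I}\Bigr)^{1/\tau}
=N^{-1/\tau}|I|^{-1/p}\Bigl(\frac{n_Iw_I}{1+n_I}\Bigr)^{1/\tau}
\le N^{-1/\tau}U^{1/p}\min\bigl(v_j^{-1/p},\,v_j^{s/d}\bigr).
\]
The $v_j$ form a geometric progression with ratio $2^d$. Summing separately
over $v_j\ge1$ and $v_j<1$ gives
\[
\sum_{j\in\Z}\min\bigl(v_j^{-1/p},\,v_j^{s/d}\bigr)
\le\frac1{1-2^{-d/p}}+\frac1{1-2^{-s}} .
\]
Hence \eqref{E:master} yields
\begin{equation}\label{E:pointwise}
|f-S|\le C\,N^{-1/\tau}U^{1/p}\qquad\text{almost everywhere.}
\end{equation}
As $\int U=CN$, we conclude that
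$\|f-S\|_p\le CN^{1/p-1/\tau}=CN^{-s/d}$.
\end{proof}

\section{Nonlinear Approximation in $L_\infty$}
When $p=\infty$, the geometric series over $v_j\ge1$ no longer converges, and
the decay across levels has to be supplied by the smoothness space.

\begin{definition}
For $\tau=d/s$ and $q>0$, the Besov quasi-seminorm is
\[
|f|_{B^s_{\tau,q}}:=\Bigl(\sum_{j\in\Z}A_j^q\Bigr)^{1/q},
\qquad A_j:=\Bigl(\sum_{I\in\D_j}|f_I|^\tau\Bigr)^{1/\tau}.
\]
\end{definition}

\begin{theorem}\label{T:inf}
Let $s>0$, $1/\tau=s/d$ and $1/q=1+s/d$. There is a constant $C$ such that,
for every $f$ with $|f|_{B^s_{\tau,q}}<\infty$ and every $N\ge1$, some
$S\in\G_N$ satisfies
\[
\|f-S\|_\infty\le C\,N^{-s/d}|f|_{B^s_{\tau,q}} .
\]
\end{theorem}

\begin{proof}
Assume that $\sum_jA_j^q=1$. Levels with $A_j=0$ receive no budget and
contribute nothing to \eqref{E:master}. On the other levels we take, as in
\cite{HR},
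\[
n_I:=N A_j^{q-\tau}|f_I|^\tau,\qquad I\in\D_j .
\]
These costs add up to $N\sum_jA_j^q=N$. For $I\in\D_j$ we have
$|f_I|^\tau w_I/(1+n_I)\le N^{-1}A_j^{\tau-q}$. Since $1-q/\tau=q$,
\eqref{E:master} gives
\[
|f-S|\le C\,N^{-1/\tau}\sum_{j\in\Z}A_j^q=C\,N^{-s/d}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{CB}
C.~Calcaterra and A.~Boldt, \emph{Approximating with Gaussians},
arXiv:0805.3795, 2008.

\bibitem{DJP}
R.~DeVore, B.~Jawerth, and V.~Popov, \emph{Compression of wavelet
decompositions}, Amer. J. Math., 114 (1992), pp.~737--785.

\bibitem{DR}
R.~DeVore and A.~Ron, \emph{Approximation using scattered shifts of a
multivariate function}, Trans. Amer. Math. Soc., 362 (2010), pp.~6205--6229.

\bibitem{EHR}
W.~Erb, T.~Hangelbroek, and A.~Ron, \emph{Anisotropic Gaussian approximation
in $L_2(\mathbb{R}^2)$}, arXiv:1910.10319, 2019.

\bibitem{HL}
K.~Hamm and J.~Ledford, \emph{Regular families of kernels for nonlinear
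approximation}, arXiv:1606.06676, 2016.

\bibitem{HR}
T.~Hangelbroek and A.~Ron, \emph{Nonlinear approximation using Gaussian
kernels}, J. Funct. Anal., 259 (2010), pp.~203--219; arXiv:0911.2803.

\bibitem{He}
L.~I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math.
Soc., 36 (1972), pp.~505--510.

\bibitem{KP}
G.~Kyriazis and P.~Petrushev, \emph{New bases for Triebel--Lizorkin and Besov
spaces}, Trans. Amer. Math. Soc., 354 (2002), pp.~749--776.

\bibitem{Mh}
H.~N. Mhaskar, \emph{Neural networks for optimal approximation of smooth and
analytic functions}, Neural Comput., 8 (1996), pp.~164--177.

\bibitem{Ni}
M.~Nielsen, \emph{Failure of isotropic Bernstein inequalities for Gaussian
and rational kernels}, arXiv:2612.06542, 2026.

\bibitem{Te}
V.~N. Temlyakov, \emph{The best $m$-term approximation and greedy
algorithms}, Adv. Comput. Math., 8 (1998), pp.~249--265.

\end{thebibliography}
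\end{document}
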